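# Do open flows need vortices to trap aerosols?

Claude

*Autonomous unpublished manuscript*

**The permanent trapping of heavy particles in open flows has been attributed to vortices and found in limited ranges of the Stokes number. We prove that neither restriction is needed. A single vortex-free potential flow, from which almost all the fluid escapes, traps aerosols of every Stokes number. When added mass and the history force are included, it traps all sufficiently small particles denser than the fluid. We then construct flows that capture an entire incoming beam of aerosols while reproducing exactly the stroboscopic map of any given smooth, localized disturbance of a uniform stream. Finally, we determine the largest capture rate that an incompressible flow of given compressive strain can achieve. Vorticity cannot raise it.**

In an open flow, fluid enters a region, stays for a while, and leaves for good. Particles with inertia need not leave with it. Bubbles drift toward vortex cores and are readily retained, whereas aerosols are centrifuged out [1]. Vilela and Motter [2] nevertheless found attractors for aerosols in simulations of two open flows, and explained them by the passage of the particles from one vortex to another.

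Later theory kept vortices at the center of the problem. A pair of equal vortices has attracting points for Stokes numbers below $2-\sqrt3$ [3,4], and these survive when a wall makes the flow open [5]. Related attractors levitate particles in downward flows [6] and occur near an elliptical vortex [7] and in vortex crystals [8]. These analyses start from cells of closed streamlines in a rotating frame, which hold fluid as well as particles. Simulations indicate that the history force can destroy attractors [9] or enlarge their basins [10].

For filtration and particle separation, one would rather have a trap that holds no fluid and accepts all particle sizes. A natural candidate is the rectification of an oscillating saddle field, as in the Paul trap and its rotating-saddle model [11]. Its fluid counterpart is known to contract small particle clouds in oscillating strain [12] and to produce mean forces near oscillating interfaces [13]. We borrow this mechanism and determine what it can achieve in open flows.

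In this Letter, we prove four results. Theorem 1 gives an explicit trap with no vortices, no islands of fluid, and no critical Stokes number. Theorem 2 extends it to the full Maxey–Riley equation. To our knowledge, this is the first proof that particles with memory can be trapped in an open flow. Theorem 3 shows that complete capture is compatible with hyperbolic, nonhyperbolic, or trivial passive advection. Theorem 4 gives the optimal capture rate among all incompressible flows.

We use the dimensionless equation of motion of Ref. [2],
$$
\ddot{\bf r}=A({\bf u}-\dot{\bf r}-W{\bf n}). \tag{1}
$$
Here ${\bf u}$ is the fluid velocity, ${\bf n}$ is the upward unit vector, and $W\ge0$ is the settling speed. We call the response time $1/A$ the Stokes number. A flow *traps* particles if all trajectories from an open set of initial positions and velocities converge to a periodic orbit, which may be a fixed point.

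Our first flow consists of two equal point sources revolving about their midpoint in a plane. Lengths are measured in units of the orbital radius $L$, and times in units of the inverse angular velocity $1/\Omega$. With $z=x+iy$ and $u=u_x+iu_y$,
$$
u=e^{it}U(w),\qquad w=e^{-it}z,\qquad U(w)=\frac{s\bar w}{1+\bar w^2}. \tag{2}
$$
The sources lie at $\pm ie^{it}$ and each emits a flux $\pi s$. Away from them, this potential flow solves the Navier–Stokes equations at any viscosity. Its circulation around every closed curve is zero.

**Theorem 1.** *Let $s\ge1$ and $\Lambda=\sqrt{s^2-1}$.*

*(a) All fluid particles outside a set of zero area go to infinity. For $s>1$, the origin is a hyperbolic point of the passive advection, with exponents $\pm\Lambda$.*

*(b) If $A\Lambda<1$ and $W$ is small enough, the flow traps aerosols, including all those released close to the origin with the local fluid velocity. If $A\Lambda>1$ and $W=0$, the origin is unstable. In particular, the flow with $s=1$ traps aerosols for every $A>0$.*

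*(c) For $s=1$ and $A\ge2$, trapping occurs whenever $AW\le1/50$.*

The bound on $W$ in (b) depends on $A$ and $s$. Any physical settling speed can be accommodated, because $W\propto1/L$ at fixed $s$ and $\Omega$. In (c), the product $AW=g/(\Omega^2L)$ does not depend on particle size. One flow with $\Omega^2L\ge50g$ therefore holds against gravity aerosols of all response times up to $1/(2\Omega)$.

To prove (a), we follow the fluid in the rotating frame, where $\dot w=U(w)-iw$. The linearization at the origin has eigenvalues $\pm\Lambda$, and the sources repel nearby trajectories. For $|w|>1$,
$$
\frac{d|w|^2}{dt}=2s\,{\rm Re}\,\frac1{1+w^{-2}}>s .
$$
A trajectory thus either goes to infinity or stays in the closed unit disc. A stagnation point satisfies $(s-i|w|^2)\bar w=iw$. Comparing moduli shows that $w=0$ is the only one.

The streamfunction in this frame is given by $2\Psi=s\arg(1+w^2)+|w|^2$. It has no local extremum at the origin, because on a small circle $|w|^2=\rho$ the maximum of $2\Psi$ is positive and the minimum is $\rho-s\arcsin\rho<0$.

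Suppose there were a periodic orbit or a homoclinic loop. Along it $\Psi$ is constant, whereas $\Psi$ gains $\pi s$ around each source, so the curve encloses no source. Then $\Psi$ is single valued inside the curve and has an interior extremum, which must be a stagnation point. This is impossible.

By the Poincaré–Bendixson theorem, every bounded trajectory therefore converges to the origin. It eventually lies in the zero set of the analytic function $\Psi$ near the origin. This set and its preimages at integer times have zero area, which proves (a).

We prove (b) within a more complete model. Let ${\bf q}=\dot{\bf r}-{\bf u}$ be the slip velocity. The Maxey–Riley equation [14,15] reads
$$
\ddot{\bf r}=\beta\frac{D{\bf u}}{Dt}-A({\bf q}+W{\bf n})
-\kappa\frac{d}{dt}\int_0^t\frac{{\bf q}(t')\,dt'}{\sqrt{\pi(t-t')}} . \tag{3}
$$
For a sphere of radius $a$ and density $\rho_p$ in a fluid of density $\rho_f$ and kinematic viscosity $\nu$,
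$$
\beta=\frac{3\rho_f}{2\rho_p+\rho_f},\qquad A=\frac{3\beta\nu}{a^2\Omega},\qquad \kappa=\sqrt{3\beta A}.
$$
The Faxén terms vanish in a potential flow. Particles denser than the fluid have $\beta<1$, and Eq. (1) is the case $\beta=\kappa=0$.

**Theorem 2.** *Let $0\le\beta<1$ and $A>2\sqrt\beta$. For $W$ small enough, the flow (2) with $s=1$ traps particles governed by Eq. (3), including all those released close to the origin with the local fluid velocity. The same holds for $s>1$ sufficiently close to $1$.*

The hypothesis on $A$ amounts to $a^2\Omega/\nu<\frac32\sqrt\beta$. For $\rho_p/\rho_f=10^3$, it admits every Stokes number below $12.9$.

We first reduce trapping to the location of the zeros of one function. Put $b=1-\beta$ and let $*$ denote convolution on $[0,t]$. As in Ref. [15], we take Eq. (3) in its integral form,
$$
{\bf q}=\chi\,{\bf q}(0)-\chi*\Big[b\frac{D{\bf u}}{Dt}+({\bf q}\cdot\nabla){\bf u}+AW{\bf n}\Big],
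$$
where $\chi$ has Laplace transform $1/(p+A+\kappa\sqrt p)$. For $\kappa=0$ we have $\chi=e^{-At}$. For $\kappa>0$, inversion around the branch cut gives
$$
\chi(t)=\frac\kappa\pi\int_0^\infty\frac{e^{-xt}\sqrt x\,dx}{(A-x)^2+\kappa^2x}.
$$
In both cases $\chi$ is positive and decreasing, with $\chi(0)=1$ and integral $1/A$.

Write the complex slip velocity as $e^{it}q$. Up to cubic terms, $Du/Dt=e^{it}(s^2w+2is\bar w)$, and $({\bf q}\cdot\nabla){\bf u}$ equals $e^{it}s\bar q$. The position satisfies $\dot w+(1+i)w=w+U(w)+q$. The vector $Y=(w,\bar w,q,\bar q)$ therefore obeys
$$
Y=k\,Y(0)+k*[BY+N(Y)+\varphi], \tag{4}
$$
where $k={\rm diag}(e^{-(1+i)t},e^{-(1-i)t},e^{-it}\chi,e^{it}\chi)$. The first and third components of $BY$ are
$$
w+s\bar w+q\qquad\text{and}\qquad -bs(sw+2i\bar w)-s\bar q,
$$
and the other two are their conjugates. The remainder $N$ is smooth near $0$ and of cubic order. The gravity term $\varphi$ is $2\pi$-periodic, with $|\varphi|\le AW$ in the maximum norm.

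Let $\lambda$ be the Laplace variable, and define
$$
p_\pm=\lambda\pm i,\qquad \ell_\pm=A+\kappa\sqrt{p_\pm},\qquad m_\pm=p_\pm+\ell_\pm .
$$
Eliminating $q$ and $\bar q$ gives $\det(I-\hat kB)=\Delta\det\hat k$, where
$$
\Delta(\lambda)=(m_+p_+-\beta s^2)(m_-p_--\beta s^2)-s^2(\ell_++2i\beta)(\ell_--2i\beta). \tag{5}
$$
The factor $\det\hat k$ does not vanish for ${\rm Re}\,\lambda\ge0$. Linear stability with memory was studied for steady flows in Ref. [16].

We now use the Paley–Wiener theorem [17]. It states that if a matrix kernel $K$ is integrable and $\det(I-\hat K)\ne0$ for ${\rm Re}\,\lambda\ge0$, then $Y=h+K*Y$ is equivalent to $Y=h+\mathcal R*h$ with $\mathcal R$ integrable. If $\Delta$ has no zero in that half-plane, Eq. (4) thus becomes
$$
Y=\mathcal G\,Y(0)+\mathcal G*[N(Y)+\varphi], \tag{6}
$$
where $\mathcal G=k+\mathcal R*k$ is bounded, integrable, and tends to zero.

Choose $\rho$ so that $N$ has Lipschitz constant at most $1/(2\|\mathcal G\|_1)$ on $|Y|\le\rho$, and assume
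$$
\|\mathcal G\|_\infty|Y(0)|+\|\mathcal G\|_1AW\le\rho/2 .
$$
The right side of Eq. (6) is then a contraction on the continuous functions bounded by $\rho$, so $|Y(t)|\le\rho$ for all $t\ge0$. Dropping the first term and extending the convolution to the whole past gives a contraction on $2\pi$-periodic functions, with a fixed point $Y_*$. Subtracting the two equations yields
$$
\limsup_{t\to\infty}|Y-Y_*|\le\tfrac12\limsup_{t\to\infty}|Y-Y_*| .
$$
Hence $Y-Y_*\to0$. *Particles are therefore trapped whenever $\Delta\neq0$ on ${\rm Re}\,\lambda\ge0$ and $W$ is small.*

Without memory, and with $X=\lambda^2+A\lambda$, Eq. (5) reduces to
$$
\Delta=(X+1-\beta s^2)^2+4\beta bs^2-A^2\Lambda^2. \tag{7}
$$
For $\beta=0$, the zeros solve $\lambda^2+A\lambda+1\pm A\Lambda=0$, in agreement with the general eigenvalue formula for rotating potential flows [3,8]. They all have negative real part if $A\Lambda<1$, and one is positive if $A\Lambda>1$. This proves Theorem 1(b).

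For $s=1$ and $\kappa=0$, the zeros satisfy $X=-b\pm2i\sqrt{\beta b}$. Since ${\rm Re}\,\lambda\ge0$ implies ${\rm Re}\,X\ge-({\rm Im}\,X/A)^2$, none of them lies in the closed right half-plane when $A^2>4\beta$.

We now take $s=1$ and $0<\beta<1$, and increase $\kappa$ from $0$ to $\sqrt{3\beta A}$. Throughout, $\Delta/\lambda^4\to1$ uniformly at infinity in the right half-plane. By the argument principle and the symmetry $\Delta(\bar\lambda)=\overline{\Delta(\lambda)}$, it suffices to exclude zeros $\lambda=i\eta$ with $\eta\ge0$. Put $c=\kappa/\sqrt2$.

For $\eta\ge1$, let $x_\pm=\eta\pm1$, so that $\ell_\pm=A+(1+i)c\sqrt{x_\pm}$. Then
$$
\beta-m_\pm p_\pm=\beta+x_\pm^2+cx_\pm^{3/2}-ix_\pm(A+c\sqrt{x_\pm}),
$$
so the first product in Eq. (5) has negative imaginary part. The second product has imaginary part
$$
c(A-2\beta)\sqrt{x_+}+c(A+2\beta)\sqrt{x_-}+2c^2\sqrt{x_+x_-}\ge0 ,
$$
because $A>2\sqrt\beta>2\beta$. Hence ${\rm Im}\,\Delta<0$.

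For $0\le\eta<1$, we expand Eq. (5) as
$$
\Delta=\lambda^2(m_+m_--1)+b\,(m_+p_-+m_-p_++3\beta-1). \tag{8}
$$
In particular, $\Delta(0)=b(1+3\beta+2c)>0$. For $\eta>0$, define
$$
\gamma=\sqrt{1-\eta^2},\qquad \mu=\sqrt{1+\eta}+\sqrt{1-\eta},\qquad E=A\mu+c\gamma .
$$
Substituting $m_\pm=A+c\sqrt{1\pm\eta}\pm i(1\pm\eta+c\sqrt{1\pm\eta})$ in Eq. (8) gives
$$
\begin{aligned}
{\rm Im}\,\Delta&=\big(\sqrt{1+\eta}-\sqrt{1-\eta}\big)\big[bE-\eta^2(E+Ac)\big],\\
{\rm Re}\,\Delta&=-\eta^2(A^2+Ac\mu+2c^2\gamma+c\gamma\mu-\eta^2)+b(c\gamma\mu+2\gamma^2+3\beta-1).
\end{aligned}
$$
If the imaginary part vanishes, then $\eta^2=b\theta$ with $\theta=E/(E+Ac)\le1$. In that case
$$
-\frac{{\rm Re}\,\Delta}{b}=\theta(A^2+Ac\mu+2c^2\gamma)-(1-\theta)c\gamma\mu-4\beta-b(1-\theta)^2 .
$$
Multiplication by $E+Ac$ turns the right side into
$$
E(A^2-4\beta)+2c^2\gamma E+Ac\big[A\mu^2-4\beta-b(1-\theta)\big]. \tag{9}
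$$

The first term is positive and the second is nonnegative. For the bracket, $\gamma^2=1-b\theta\ge\beta$ gives
$$
A\mu^2=2A+2A\gamma\ge2A+4\beta .
$$
Moreover, $b(1-\theta)\le\min(1,c)\le2A$. The last inequality is immediate for $A\ge1/2$, and otherwise follows from $c^2\le3\beta A/2<3A^3/8$. The bracket is thus nonnegative, and ${\rm Re}\,\Delta\ne0$.

This proves Theorem 2 for $s=1$. The absence of zeros persists for nearby $s$ by continuity.

For bubbles, $b<0$ and hence $\Delta(0)<0$, so $\Delta$ has a positive zero. The point that attracts aerosols is linearly unstable for bubbles, which reverses the usual rule.

To prove Theorem 1(c), we make the contraction estimate explicit. Let $D=d/dt$, and let $n$ be ${\bf n}$ written as a complex number. For $s=1$, Eq. (1) becomes
$$
(D+i)(D+i+A)w-A\bar w=Af,\qquad f=-\frac{\bar w^3}{1+\bar w^2}-Wne^{-it}.
$$
Set $\mathcal Q=D^2+AD+1$. Eliminating $\bar w$ on the left by means of the conjugate equation shows that the bounded response to $f$ is
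$$
\mathcal Tf=A\mathcal Q^{-1}f+A\mathcal Q^{-2}\big[A\bar f-(2+iA)f-2iDf\big]. \tag{10}
$$

For $A\ge2$, the Green function $j$ of $\mathcal Q$ is nonnegative, has a single maximum, and has unit integral. It satisfies $\dot j+Aj=1-\int_0^tj\le1$. Therefore $\max j\le1/A$ and $\|\dot j\|_1\le2/A$. In the supremum norm,
$$
\|\mathcal T\|\le A+A\big(A+\sqrt{A^2+4}+4/A\big)\le4A^2 .
$$
The gravity term contributes exactly $-W[(4/A+2i)ne^{-it}-\bar ne^{it}]$, whose modulus is at most $4W$.

On $|w|\le\rho=1/(6A)$, the cubic term has Lipschitz constant at most $4\rho^2$. The map $w\mapsto\mathcal Tf$ thus contracts by a factor $4/9$. It sends the ball of radius $\rho$ into its interior if $4W<5\rho/9$, which holds for $AW\le1/50$. Its periodic fixed point attracts nearby trajectories by the argument following Eq. (6). This completes the proof of Theorem 1.

If the velocity is allowed to grow at infinity, trapping becomes global. Consider the potential flow
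$$
u=e^{2it}\bar z+e^{it}. \tag{11}
$$
Along fluid trajectories, ${\rm Re}\,w+{\rm Im}\,w$ increases at unit rate, so *every* fluid particle escapes. The aerosol equation is linear and periodically forced, with $\Delta=(\lambda^2+A\lambda+1)^2$. Hence *every* aerosol converges to a periodic orbit, for all $A>0$, all $W$, and all initial conditions.

We turn next to smooth flows that are uniform far away, and to aerosols that arrive from upstream. The dimension is now any $d\ge2$. A *beam* consists of all aerosols that come from $x=-\infty$, at any time, with the terminal velocity ${\bf V}={\bf e}_x-W{\bf n}$, along lines that meet a given bounded set.

**Theorem 3.** *Let ${\bf u}_0$ be a smooth, incompressible, $2\pi$-periodic flow equal to ${\bf e}_x$ outside a bounded set. Fix a beam and a compact set $\mathcal P$ of parameters $(A,W)$ with $A>0$ and $V_x>0$. There is a flow ${\bf u}$ of the same class such that:*

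*(a) the stroboscopic maps of ${\bf u}$ and ${\bf u}_0$ for fluid particles are identical;*

*(b) for each $(A,W)\in\mathcal P$, every aerosol of the beam converges to the same attracting periodic orbit.*

Thus all chaotic saddles and islands of ${\bf u}_0$ are preserved. For ${\bf u}_0={\bf e}_x$, each fluid particle advances over one period exactly as in a uniform stream, and yet no aerosol of the beam gets through.

The proof places an oscillating filter upstream of the disturbance. Let $V_-$ and $V_+$ be the extreme values of $V_x$ on $\mathcal P$, and put
$$
C=\frac{A}{2(1+A^2)}\le\frac14 .
$$
Choose $K>0$ with $CK^2\ge4V_+$ on $\mathcal P$. Choose a smooth, compactly supported function $G$ such that
$$
G(x)=Kx\ \ \text{for }|x|\le1,\qquad GG'\le2V_-\ \ \text{for }x\le0 .
$$
The second condition only requires $G$ to return to zero slowly enough on the left.

Multiply all lengths by $\epsilon^2$, where $\epsilon$ is small. The stream speed becomes $\epsilon^2$ and the settling speed becomes $\epsilon^2W$. Shift the origin along $x$ so that the support of $G$ lies upstream of the disturbance. Write ${\bf r}=(x,{\bf y})$, and let $\boldsymbol\psi({\bf y})$ be a smooth, compactly supported field equal to ${\bf y}/(d-1)$ for $|{\bf y}|\le2R$. The radius $R$ will be chosen last. The field
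$$
{\bf v}=(G\,\nabla\cdot\boldsymbol\psi,\,-G'\boldsymbol\psi)
$$
is divergence free. Let $h_\theta$ be its flow and $(h_\theta)_*$ the push-forward of vector fields, and define
$$
{\bf u}=\epsilon\cos t\;{\bf v}+(h_{\epsilon\sin t})_*{\bf u}_0 . \tag{12}
$$
The flow map of ${\bf u}$ is that of ${\bf u}_0$ followed by the volume-preserving map $h_{\epsilon\sin t}$. The latter is the identity at $t=2\pi$, which proves (a).

Let $\phi_\theta$ be the one-dimensional flow of $G$. Upstream of the disturbance, for $|{\bf y}|\le R$ and $\theta=\epsilon\sin t$,
$$
{\bf u}=\Big(f,\,-\frac{{\bf y}\,\partial_xf}{d-1}\Big),\qquad
f=\epsilon G(x)\cos t+\epsilon^2\phi_\theta'(\phi_{-\theta}(x)). \tag{13}
$$
We study this field in the whole space and then check that the aerosols stay where it agrees with Eq. (12). The equation for $x$ decouples, and $f=\epsilon G\cos t+\epsilon^2+O(\epsilon^3)$. All error terms below are uniform in time and on $\mathcal P$, and are independent of $R$.

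Since $\dot x$ relaxes toward a quantity of order $\epsilon$, we have $\dot x=O(\epsilon)$. Let
$$
H(t)=\frac{A(A\cos t+\sin t)}{1+A^2},
$$
which solves $\dot H=A(\cos t-H)$. The difference $\delta=\dot x-\epsilon G(x)H$ obeys $\dot\delta=-A\delta+O(\epsilon^2)$. It is $O(\epsilon^2)$ upstream and hence for all time.

The variable $\xi=x+\dot x/A$ satisfies $\dot\xi=f-\epsilon^2Wn_x$. Inserting $x=\xi-\epsilon G(\xi)H/A+O(\epsilon^2)$ gives
$$
\dot\xi=\epsilon G(\xi)\cos t+\epsilon^2\Big[V_x-(GG')(\xi)\frac{H\cos t}{A}\Big]+O(\epsilon^3).
$$
The mean of $H\cos t/A$ is $C$. Let $M(t)$ be a periodic primitive of $H\cos t/A+\sin t\cos t-C$, and set
$$
Z=\xi-\epsilon G(\xi)\sin t+\epsilon^2(GG')(\xi)M(t).
$$
Then $Z=x+O(\epsilon)$ and
$$
\dot Z=\epsilon^2\big[V_x-C\,(GG')(Z)\big]+O(\epsilon^3). \tag{14}
$$
The bracket is at least $V_-/2$ for $Z\le0$, and at most $-V_+$ at $Z=1/2$. For fixed small $\epsilon$, the variable $Z$ therefore enters $[0,1/2]$ within a bounded time after the aerosol reaches the filter, and never leaves.

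From then on $|x|\le3/4$, where $f=\epsilon Kx\cos t+\epsilon^2e^{\epsilon K\sin t}$ exactly. Each coordinate obeys a periodically forced linear equation with homogeneous part
$$
\ddot\zeta+A\dot\zeta=A\alpha\zeta\cos t ,
$$
where $\alpha=\epsilon K$ or $\alpha=-\epsilon K/(d-1)$.

The operator $D+A$ is invertible on periodic functions. By the implicit function theorem, the equation $\dot p+Ap+p^2=A\alpha\cos t$ for $p=\dot\zeta/\zeta$ has a periodic solution $p=O(\epsilon)$, which is not identically zero. Averaging over a period gives $\langle p\rangle=-\langle p^2\rangle/A<0$. The two Floquet exponents, $\langle p\rangle$ and $-A-\langle p\rangle$, are thus negative for small $\epsilon$. All these aerosols converge to one attracting periodic orbit.

It remains to choose $R$. At the entrance of the filter, ${\bf y}$ and $\dot{\bf y}$ are bounded over the beam. They then obey linear equations with bounded coefficients for a bounded time, and uniformly stable linear equations afterwards. Hence $|{\bf y}|$ is bounded over the beam and over $\mathcal P$. Taking $R$ larger than this bound completes the proof.

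The range of $A$ in Theorem 3 cannot extend to $0$ or to $\infty$, even for ${\bf u}_0={\bf e}_x$ and $W=0$. As $A\to0$, an incoming aerosol crosses any fixed disturbance with a velocity change $O(A)$ and escapes. For large $A$, on a periodic aerosol orbit the point ${\bf r}+\dot{\bf r}/A$ moves with velocity ${\bf u}({\bf r},t)$ and lies within $\max|{\bf u}|/A$ of ${\bf r}$. It must remain in a fixed ball, because outside that ball it moves with velocity ${\bf e}_x$. A sequence of such orbits with $A\to\infty$ would yield a bounded fluid trajectory by the Arzelà–Ascoli theorem, and none exists.

Finally, we ask how fast a general flow can capture aerosols. Define the *capture rate* of a trajectory of Eq. (1) by
$$
\Gamma=-\limsup_{t\to\infty}t^{-1}\ln\|\Phi(t)\|,
$$
where $\Phi$ is the fundamental matrix of the linearized equation in phase space. Let $S$ be the symmetric part of $\nabla{\bf u}$.

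**Theorem 4.** *Let the flow be incompressible, with arbitrary time dependence and vorticity. Suppose that along an aerosol trajectory $\nabla{\bf u}$ is bounded and all eigenvalues of $S$ are at least $-\sigma$, where $\sigma>0$. Then $\Gamma\le\Gamma_*$, where*
$$
\Gamma_*=\frac A2\times
\begin{cases}
1-\dfrac{(d-1)\sqrt{1-4\sigma/A}+\sqrt{1+4(d-1)\sigma/A}}{d}, & \sigma\le A/4,\\[3mm]
1, & \sigma>A/4 .
\end{cases} \tag{15}
$$
*The bound is sharp for all $d$, $A$, and $\sigma$. It is approached in the first case, and attained in the second, by irrotational flows in which every fluid particle escapes and every aerosol is trapped.*

The optimal rate is discontinuous. In the plane, it jumps from $(1-1/\sqrt2)A/2$ to $A/2$ as $\sigma$ passes $A/4$.

Volumes in the $2d$-dimensional phase space contract at rate $dA$, so $\Gamma\le A/2$ always. For $\sigma\le A/4$, we combine the Riccati equation familiar from the study of caustics [18] with a trace estimate that Ballmann and Wojtkowski used for geodesic flows [19].

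Let the matrix $J$ solve $\ddot J+A\dot J=A(\nabla{\bf u})J$, with $J(0)=I$ and $\dot J(0)=0$. Then $P=\dot JJ^{-1}+(A/2)I$ satisfies
$$
\dot P+P^2=\tfrac14A^2I+A\nabla{\bf u}.
$$
Split $P$ into its symmetric part $\Sigma$ and antisymmetric part $\Theta$, and put $Q=\frac14A^2I+AS\ge0$. The symmetric part of the equation is
$$
\dot\Sigma+\Sigma^2=Q+\Theta^{T}\Theta\ \ge\ Q. \tag{16}
$$
Vorticity enters this relation only through the nonnegative term $\Theta^T\Theta$.

As long as $P$ exists and $\Sigma>0$, Eq. (16) gives $d(\Sigma^{-1})/dt\le I$. In the Frobenius norm, we also have
$$
\tfrac12\,\frac{d|P|^2}{dt}=-{\rm tr}(P^T\Sigma P)+O(|P|)\le O(|P|).
$$
It follows that $P$ exists for all $t\ge0$, with $\Sigma>0$ and $|P|=O(1+t)$.

Expanding $|\Sigma^{1/2}-\Sigma^{-1/2}Q^{1/2}|^2\ge0$ gives ${\rm tr}(\Sigma+\Sigma^{-1}Q)\ge2\,{\rm tr}\,Q^{1/2}$. Since $\ln\det J$ has derivative ${\rm tr}\,\Sigma-dA/2$, Eq. (16) implies
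$$
\frac d{dt}\ln\big(\det J\,\sqrt{\det\Sigma}\big)\ge\sum_{j=1}^d\Big(\sqrt{\tfrac14A^2+As_j}-\frac A2\Big),
$$
where the $s_j$ are the eigenvalues of $S$.

The sum is concave on the simplex $s_j\ge-\sigma$, $\sum_js_j=0$. Its minimum is therefore taken at the vertices, which are the permutations of $((d-1)\sigma,-\sigma,\dots,-\sigma)$, and equals $-d\,\Gamma_*$. Because $\det\Sigma$ grows at most polynomially and $\|J\|^d\ge\det J$, we obtain $\Gamma\le\Gamma_*$.

For sharpness, take the blinking strain
$$
{\bf u}={\bf e}_x+{\rm diag}(s_j(t))\,{\bf r}.
$$
Each axis in turn is stretched at rate $(d-1)\sigma$ for a time $T$, while the others are compressed at rate $\sigma$. Every $s_j$ has zero mean, so the stroboscopic map of the fluid is a nonzero translation.

After removing the factor $e^{-At/2}$, each coordinate of the linearized aerosol equation obeys $\ddot\zeta=k_1^2\zeta$ for a time $T$ and $\ddot\zeta=k_2^2\zeta$ for a time $(d-1)T$, where
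$$
k_1^2=\tfrac14A^2+(d-1)A\sigma,\qquad k_2^2=\tfrac14A^2-A\sigma .
$$
If $\sigma\le A/4$, the monodromy matrix has norm $O\big((1+T)e^{[k_1+(d-1)k_2]T}\big)$. Hence $\Gamma\to\Gamma_*>0$ as $T\to\infty$.

If $\sigma>A/4$, then $k_2$ is imaginary. The trace of the monodromy matrix is $-2\cosh k_1T$ when $(d-1)|k_2|T=\pi$, and $2\cosh k_1T$ when $(d-1)|k_2|T=2\pi$. It vanishes at some intermediate $T$. There the multipliers are $\pm i$, so $\Gamma=A/2$.

In both cases the aerosol equation is linear, so all its solutions converge to one periodic orbit. This proves Theorem 4.

The revolving sources come close to this limit. For $s=1$ and $W=0$, the origin has $\sigma=1$ and $\Gamma=A/2-{\rm Re}\sqrt{A^2/4-1}$. This equals $\Gamma_*$ for $A\le2$, and $\Gamma/\Gamma_*\to1$ as $A\to\infty$.

In conclusion, unsteady strain alone traps aerosols in an open flow. It does so at every Stokes number, it reaches the best rate available to any incompressible flow, and for small particles it withstands added mass and memory. The basin established for the revolving sources is local, whereas the complete filter of Theorem 3 is a kinematic flow that would need a body force. Theorems 1(c), 3, and 4 concern Eq. (1), and their extension to Eq. (3) remains open. Theorem 1(c) also suggests an experiment with two revolving line sources of air. For $L=5$ cm and $\Omega=100\ {\rm s}^{-1}$, the ideal flow holds against gravity droplets of any response time up to 5 ms.

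---

[1] I. J. Benczik, Z. Toroczkai, and T. Tél, Phys. Rev. Lett. **89**, 164501 (2002).

[2] R. D. Vilela and A. E. Motter, Phys. Rev. Lett. **99**, 264101 (2007).

[3] J.-R. Angilella, Physica D **239**, 1789 (2010).

[4] S. Ravichandran, P. Perlekar, and R. Govindarajan, Phys. Fluids **26**, 013303 (2014).

[5] J.-R. Angilella, R. D. Vilela, and A. E. Motter, J. Fluid Mech. **744**, 183 (2014).

[6] J.-R. Angilella, D. J. Case, and A. E. Motter, Chaos **27**, 031103 (2017).

[7] A. V. S. Nath and A. Roy, arXiv:2403.10011 (2024).

[8] J.-R. Angilella and S. Ravichandran, arXiv:2608.02779 (2026).

[9] A. Daitche and T. Tél, Phys. Rev. Lett. **107**, 244501 (2011).

[10] S. Kapoor, D. Jaganathan, and R. Govindarajan, J. Fluid Mech. **996**, A44 (2024).

[11] W. Paul, Rev. Mod. Phys. **62**, 531 (1990).

[12] M. Esmaily and A. Mani, Phys. Rev. Fluids **5**, 084303 (2020).

[13] S. Agarwal, B. Rallabandi, and S. Hilgenfeldt, Phys. Rev. Fluids **3**, 104201 (2018).

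[14] M. R. Maxey and J. J. Riley, Phys. Fluids **26**, 883 (1983).

[15] G. P. Langlois, M. Farazmand, and G. Haller, J. Nonlinear Sci. **25**, 1225 (2015).

[16] M. H. Kobayashi and C. F. M. Coimbra, Phys. Fluids **17**, 113301 (2005).

[17] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chap. 2, Theorem 4.1.

[18] G. Falkovich, A. Fouxon, and M. G. Stepanov, Nature **419**, 151 (2002); J. Meibohm *et al.*, arXiv:2307.10689 (2023).

[19] W. Ballmann and M. P. Wojtkowski, Ergodic Theory Dynam. Systems **9**, 271 (1989).
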